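\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\underline d}
\newcommand{\ee}{\underline e}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title[Betti numbers over rings of minimal multiplicity]{Betti numbers of graded modules over rings of minimal multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a standard graded Cohen--Macaulay algebra of minimal multiplicity, for instance a quadric hypersurface, of any dimension and over any field. We prove that the Betti diagram of every finitely generated graded $R$-module, of finite or infinite projective dimension, is in a unique way a finite positive combination of a chain of diagrams of Cohen--Macaulay modules with pure resolutions. The upper bound of the Multiplicity Conjecture follows for all $R$-modules. Conversely, these rings and the rings $k[x]/(x^m)$ are the only standard graded algebras whose Betti diagrams are generated by pure diagrams, finitely many in each range of rows.
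\end{abstract}

\maketitle

\section{Introduction}
The Multiplicity Conjecture of J.~Herzog, C.~Huneke and H.~Srinivasan~\cite{HS} predicts that the formula of C.~Huneke and M.~Miller~\cite{HM} for pure resolutions turns into a bound for arbitrary resolutions. M.~Boij and J.~S\"oderberg~\cite{BS1} proposed to explain this by expanding Betti diagrams of Cohen--Macaulay modules into pure diagrams, and D.~Eisenbud and F.-O.~Schreyer~\cite{ES} proved that this can be done. Boij and S\"oderberg~\cite{BS2} then removed the Cohen--Macaulay hypothesis: over a polynomial ring, every Betti diagram has a unique positive expansion along a chain of pure diagrams.

Over other standard graded algebras, the modules of finite projective dimension have been treated by D.~Eisenbud and D.~Erman~\cite{EE} when there is an Ulrich sheaf, and by S.~Iyengar, L.~Ma and M.~Walker~\cite{IMW} in general. Much less is known once infinite resolutions are allowed. The cone of all Betti diagrams has been determined for quadrics in two variables by C.~Berkesch, J.~Burke, D.~Erman and C.~Gibbons~\cite{BBEG}, for three points in the plane by I.~Gheorghita and S.~Sam~\cite{GS}, and for Cohen--Macaulay rings of minimal multiplicity and dimension at most one by H.~Ananthnarayan and R.~Kumar~\cite{AK}. M.~Kummini and S.~Sam~\cite{KS} settled the case of Cohen--Macaulay modules over a rational normal curve, and asked whether their diagrams generate all the others. S.~Sam and K.~VandeBogert~\cite{SV} single out the quadrics as the next open case, and construct pure resolutions over quadrics of odd rank in characteristic zero. The recent paper by H.~Ananthnarayan, O.~Javadekar and R.~Kumar~\cite{AJK} surveys the problem and gives necessary conditions for the cone to be spanned by pure diagrams.

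In this paper we extend the theorem of~\cite{BS2} to all finitely generated graded modules over any Cohen--Macaulay ring $R$ of minimal multiplicity (Theorem~\ref{thm:expansion}). This class contains the polynomial rings, all quadrics and the coordinate rings of all varieties of minimal degree. There is no condition on the dimension $n$, on the singularities or on the field. In particular, the question of Kummini and Sam has a positive answer. The only change in the statement is that the degree $d_n$ in a degree sequence may now be a half-integer, which stands for an infinite linear tail. As a consequence, every module $P$ of codimension $s$ generated in degree zero satisfies
$$
e(P)\le e(R)\,\beta_0(P)\,\frac{M_1M_2\cdots M_s}{s!},
$$
where the $M_i$ are the maximal shifts, and there are sharp bounds for its Hilbert series from both sides (Theorem~\ref{thm:mult}).

The combinatorics follows the plan of~\cite{BS2}, and the inequalities come from the spectral sequence argument of~\cite{ES}. What has to be supplied is a stock of pure resolutions and of linear complexes with prescribed cohomology over $R$. We build them over $k[x_1,\dots,x_n,y]/(y^2)$ and carry them to $R$ by an exact functor. The partitions in the pure resolutions are those of D.~Eisenbud, G.~Fl{\o}ystad and J.~Weyman~\cite{EFW}. We replace the symmetric groups by generic Hecke algebras, which makes the construction work in every characteristic.

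Finally, we show that the class of rings cannot be enlarged. If the Betti diagrams over a standard graded algebra are generated by pure diagrams, finitely many in each range of rows, then the algebra is Cohen--Macaulay of minimal multiplicity or equal to $k[x]/(x^m)$ (Theorem~\ref{thm:converse}).

\section{Pure diagrams and their partial order}
All modules are finitely generated and graded, and $\beta_{i,j}(P)=\dim_k\Tor^R_i(P,k)_j$ stands in column $i$ and row $j-i$ of the Betti diagram of $P$. A resolution is \emph{pure} if each of its terms is generated in a single degree. Except in Section~\ref{sec:converse}, $R$ is a standard graded Cohen--Macaulay $k$-algebra of dimension $n$ and of minimal multiplicity, which means that
$$
H(R,t)=\frac{1+at}{(1-t)^n},\qquad a=e(R)-1 .
$$
The case $a=0$ is the polynomial ring, treated in~\cite{BS2}, so we assume that $a\ge1$.

Betti numbers and Hilbert series are not affected by extending $k$. When $k$ is infinite we fix a subring $A=k[x_1,\dots,x_n]$ generated by a linear system of parameters, and we write a bar for reduction modulo $x_1,\dots,x_n$. Then $R$ is free over $A$ and $\bar R=k\oplus k(-1)^a$. Since $\bar R$ is Koszul, so is $R$.

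We use the following coordinates on Betti diagrams. For $j\in\Z$ let
$$
b_{i,j}=\beta_{i,j}\quad(i<n),\qquad
b_{n,j-\frac12}=\frac{\beta_{n+1,j+1}}a,\qquad
b_{n,j}=\beta_{n,j}-\frac{\beta_{n+1,j+1}}a .
$$
For $j\in\Z$ and a polynomial $g$ we also put
$$
t^{[j]}=t^j+at^{j+1},\quad t^{[j-\frac12]}=t^j,\qquad
\hat g(j)=g(j)+ag(j+1),\quad \hat g(j-\tfrac12)=g(j).
$$
The next statement is a filtered form of the description of the diagrams of maximal Cohen--Macaulay modules, for which see~\cite[Proposition~6.4]{AJK}.

\begin{prop}\label{prop:tail}
For any module $P$ the numbers $b_{i,x}$ are non-negative, and $\beta_{i+1,j+1}=a\beta_{i,j}$ for $i>n$. Let $\Omega$ be the $n$th syzygy module of $P$, let $\Omega^{\le j}$ be generated by its elements of degree at most $j$, and let $\Omega^j=\Omega^{\le j}/\Omega^{\le j-1}$. Then
$$
(1-t)^nH(\Omega^j,t)=b_{n,j-\frac12}\,t^{[j-\frac12]}+b_{n,j}\,t^{[j]} .
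$$
\end{prop}

\begin{proof}
We may take $k$ infinite. The module $\Omega$ is free over $A$, so its minimal resolution $G$ reduces to the minimal resolution $\bar G$ of $\bar\Omega$ over $\bar R$. All non-zero entries in the differential of $\bar G$ are linear. Hence $\bar G$ is the direct sum of its linear strands, and each strand is acyclic.

The generators of $G$ in rows at most $j$ span a subcomplex $G^{\le j}$. The quotient $G^{\le j}/G^{\le j-1}$ is a complex of free $A$-modules whose reduction is acyclic, so it resolves a free $A$-module. It follows that $G^{\le j}$ resolves $\Omega^{\le j}$, that $\Omega^j$ is free over $A$, and that the $j$th strand of $\bar G$ resolves $\bar\Omega^j$. Thus $\bar\Omega^j$ has dimension $\beta_{n,j}$ in degree $j$ and $a\beta_{n,j}-\beta_{n+1,j+1}=ab_{n,j}$ in degree $j+1$. This gives the Hilbert series and shows that $b_{n,j}\ge0$. The syzygy modules of $\bar\Omega^j$ are sums of shifts of $k$, which gives the recursion.
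\end{proof}

We can therefore identify a Betti diagram with the finitely supported array $b=(b_{i,x})$, where $0\le i\le n$, and its Hilbert series is
$$
H(b,t)=\frac1{(1-t)^n}\sum_{i,x}(-1)^ib_{i,x}\,t^{[x]} .
$$
The sum is divisible by $(1-t)^s$ if and only if
\begin{equation}\label{eq:HK}
\sum_{i,x}(-1)^i\,\hat g(x)\,b_{i,x}=0\qquad\text{for all $g$ of degree less than $s$.}
\end{equation}
These are the Herzog--K\"uhl equations for modules of codimension at least $s$.

\begin{prop}\label{prop:zeros}
Let $z_1<\dots<z_m$ be elements of $\frac12\Z$, all of them integers except possibly $z_m$. If $\deg g<m$ and $\hat g(z_1)=\dots=\hat g(z_m)=0$, then $g=0$.
\end{prop}

\begin{proof}
Let $z,z+1,\dots,z+l-1$ be a maximal run of consecutive integers among the $z_i$. Since $a>0$, the values $g(z),\dots,g(z+l)$ either all vanish or alternate strictly in sign. In both cases $g$ has at least $l$ zeros in $[z,z+l)$. These intervals are disjoint. If $z_m\notin\Z$, there is one more zero at $z_m+\frac12$, to the right of all of them. So $g$ has at least $m$ zeros.
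\end{proof}

\begin{dfn}
A \emph{degree sequence of codimension $s$}, where $0\le s\le n$, is a strictly increasing sequence $\dd=(d_0,\dots,d_s)$ with $d_i\in\Z$ for $i<n$, and $d_n\in\frac12\Z$ if $s=n$. We put $d_i=\infty$ for $i>s$, and write $\dd\le\dd'$ if $d_i\le d_i'$ for all $i$. The \emph{pure diagram} $\pi(\dd)$ is the solution of~\eqref{eq:HK} which is supported on the positions $(i,d_i)$ and has $b_{0,d_0}=1$.
\end{dfn}

By Proposition~\ref{prop:zeros}, this solution exists and is unique, and it does not satisfy~\eqref{eq:HK} for $s+1$. If all the $d_i$ are integers it is the usual pure diagram, because $g(x)\mapsto g(x)+ag(x+1)$ is an automorphism of the space of polynomials of degree less than $s$. If $d_n=j-\frac12$, it describes an infinite pure resolution with shifts $d_0,\dots,d_{n-1},j,j+1,\dots$ and with $\beta_{n+i}=a^i\beta_n$. For modules of finite length over a rational normal curve, this partially ordered set is the one found in~\cite{KS}.

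\begin{example}
For a plane conic we have $n=2$ and $a=1$. The chain $(0,2,\frac52)<(0,2,3)<(0,2)$ gives the Betti diagrams
$$
\begin{array}{|ccccc|}\hline 1&-&-&-&\cdots\\ -&5&8&8&\cdots\\ \hline\end{array}
\;<\;
\begin{array}{|ccccc|}\hline 1&-&-&-&\cdots\\ -&3&2&-&\cdots\\ \hline\end{array}
\;<\;
\begin{array}{|ccccc|}\hline 1&-&-&-&\cdots\\ -&1&-&-&\cdots\\ \hline\end{array}
$$
\end{example}

\section{Construction of pure resolutions and linear complexes}
In this section, apart from Theorem~\ref{thm:existence}, we assume that $k$ contains an element $q\ne0$ which is not a root of unity. In particular $k$ is infinite.

Let $B=A[y]/(y^2)$ with $\deg y=1$. We give $B$ a second grading, by \emph{weight}, in which $y$ has weight one and $A$ has weight zero. All $B$-modules will be bigraded with non-negative weights, and $X_{(u)}$ denotes the part of $X$ of weight $u$.

\begin{prop}\label{prop:transfer}
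There is an exact functor $\Phi$ from $B$-modules to $R$-modules which takes free modules generated in degree $j$ to free modules generated in degree $j$, and such that $\Phi(X)_j=0$ if and only if $X_j=0$.
\end{prop}

\begin{proof}
For $u\ge0$, let $W_u$ be the $(n+1+u)$th syzygy module of $k$, shifted so that it is generated in degree zero. It is non-zero since $R$ is not regular. It is free over $A$, and $\bar W_u$ is a syzygy module over $\bar R$, so $W_u$ has an $A$-basis in degree zero. We have exact sequences
$$
0\longrightarrow W_{u+1}(-1)\longrightarrow G_u\longrightarrow W_u\longrightarrow0
$$
with $G_u$ free over $R$ and generated in degree zero. Let $\partial\colon G_{u+1}(-1)\to G_u$ be the composite maps. We define $\Phi(X)$ as the cokernel of the $R$-linear map
$$
\bigoplus_{u\ge0}G_{u+1}(-1)\otimes_AX_{(u)}\longrightarrow\bigoplus_{u\ge0}G_u\otimes_AX_{(u)},\qquad
v\otimes\xi\longmapsto\partial v\otimes\xi-v\otimes y\xi .
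$$
If $X$ is free on one generator of degree $j$ and weight $u$, then $\Phi(X)=G_u(-j)$, since $\partial^2=0$.

Over $A$ we can split $G_u=W_u\oplus W_{u+1}(-1)$, and then $\partial(w,w')=(0,w)$. The relations with $v=(w,0)$ say that $(0,w)\otimes\xi=(w,0)\otimes y\xi$. They imply the relations with $v=(0,w')$, because $y^2=0$. Hence $\Phi(X)\cong\bigoplus_uW_u\otimes_AX_{(u)}$ as graded $A$-modules, naturally in $X$. This proves the remaining assertions.
\end{proof}

To produce complexes over $B$ we use the Hecke algebra $\mathcal H_r$. It has generators $T_1,\dots,T_{r-1}$, subject to the braid relations and $(T_i-q)(T_i+1)=0$. We recall the seminormal form of its representations \cite{Ho,Ram}; see also \cite[Chapter~3]{Mat}. A skew shape $\mu/\nu$ with $r$ boxes gives an $\mathcal H_r$-module $S^{\mu/\nu}$ with a basis $v_\tau$ indexed by the standard tableaux, and
$$
T_iv_\tau=\gamma(c)v_\tau+(1+\gamma(c))v_{s_i\tau},\qquad \gamma(c)=\frac{q-1}{1-q^c}.
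$$
Here $c$ is the content of the box containing $i$ minus the content of the box containing $i+1$, the tableau $s_i\tau$ has $i$ and $i+1$ interchanged, and $v_{s_i\tau}=0$ if $s_i\tau$ is not standard. The algebra $\mathcal H_r$ is split semisimple, and its simple modules are the $S^\mu$ with $|\mu|=r$. Cutting tableaux after their first $m$ entries gives
$$
S^\mu=\bigoplus_{\nu\subseteq\mu,\ |\nu|=m}S^\nu\otimes S^{\mu/\nu}
$$
as modules over $\mathcal H_m\otimes\mathcal H_{r-m}$. For an $\mathcal H_r$-module $X$, let $X_+=X/\sum_i(T_i-q)X$, and let $X^-$ be the subspace on which every $T_i$ acts as $-1$.

\begin{prop}\label{prop:strips}
The space $(S^{\mu/\nu})_+$ is zero unless $\mu/\nu$ is a horizontal strip. In that case it is a line, in which every $v_\tau$ has non-zero image. The space $(S^{\mu/\nu})^-$ is zero unless $\mu/\nu$ is a vertical strip. In that case it is spanned by one vector, all of whose coordinates are non-zero.
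\end{prop}

\begin{proof}
Consider the conditions $\varphi(T_iv_\tau)=q\varphi(v_\tau)$ on a linear form $\varphi$. If $i$ and $i+1$ are in the same row there is no condition, and if they are in the same column the condition is $\varphi(v_\tau)=0$. Otherwise $|c|\ge2$, and the condition is
$$
\varphi(v_{s_i\tau})=\frac{1-q^{c+1}}{q-q^c}\,\varphi(v_\tau).
$$
The factor is non-zero and is inverted when $c$ changes sign. Any two standard tableaux are connected by such interchanges. So the conditions of the last kind have, up to a scalar, exactly one solution: $\varphi(v_\tau)$ is the product of the factors over the pairs of boxes which $\tau$ and a fixed tableau fill in opposite orders. It vanishes on no $v_\tau$. Some standard tableau has consecutive entries in one column exactly when $\mu/\nu$ is not a horizontal strip, and the first claim follows.

The same argument applies to the coordinates of a vector in $(S^{\mu/\nu})^-$, with rows and columns exchanged and with the factor $-(1+\gamma(c))/(1+\gamma(-c))$.
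\end{proof}

Let $V=B_1$, with basis $x_1,\dots,x_n$ and $x_{n+1}=y$. Define $T$ on $V\otimes V$ by
$$
T(x_i\otimes x_j)=\begin{cases}
q\,x_j\otimes x_i,& i<j\ \text{ or }\ i=j\le n,\\
x_j\otimes x_i+(q-1)\,x_i\otimes x_j,& i>j,\\
-y\otimes y,& i=j=n+1.
\end{cases}
$$
Letting $T_i$ act as $T$ on the factors $i$ and $i+1$ makes $V^{\otimes r}$ an $\mathcal H_r$-module. Indeed, on the span of the rearrangements of a weakly increasing word, these are the formulas for the module induced from a character of the parabolic subalgebra of that word. The basis is $q^{-\ell(\sigma)}T_\sigma\otimes1$, with $\sigma$ running through the shortest coset representatives. The action preserves weights. The image of $T-q$ is spanned by $y\otimes y$ and the commutators, so $(V^{\otimes r})_+=B_r$.

We write $V^{\otimes r}=\bigoplus_{|\mu|=r}S^\mu\otimes V_\mu$, where $V_\mu=\Hom_{\mathcal H_r}(S^\mu,V^{\otimes r})$. If $\mu$ has at most $n$ rows, then $V_\mu\ne0$. This follows from Frobenius reciprocity for the word $x_1^{\mu_1}\cdots x_n^{\mu_n}$, since the generators of its parabolic subalgebra act as $q$ on the $v_\tau$ which is filled row by row.

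Suppose that $\nu/\nu'$ consists of $m$ boxes in one row. Then $S^{\nu'}=S^{\nu'}\otimes S^{\nu/\nu'}$ is a subspace of $S^\nu$, and restriction gives a map $V_\nu\to V_{\nu'}\otimes V^{\otimes m}$. Multiplying the last factors into $B$, we get a $B$-linear map
$$
\partial_{\nu,\nu'}\colon V_\nu\otimes B(-m)\longrightarrow V_{\nu'}\otimes B .
$$
The following is the Hecke analogue of the property of Pieri maps which underlies the resolutions in~\cite{EFW,SW}.

\begin{prop}\label{prop:pieri}
We have $V_\nu\otimes B_j=\bigoplus V_\mu$, summed over those $\mu$ for which $\mu/\nu$ is a horizontal strip with $j$ boxes. The map $\partial_{\nu,\nu'}$ takes the summand $V_\mu$ isomorphically onto the summand $V_\mu$ of its target if $\mu/\nu'$ is a horizontal strip, and to zero otherwise.
\end{prop}

\begin{proof}
Let $r=|\nu|$. Then
$$
V_\nu\otimes V^{\otimes j}=\Hom_{\mathcal H_r}(S^\nu,V^{\otimes(r+j)})=\bigoplus_\mu S^{\mu/\nu}\otimes V_\mu ,
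$$
and hence $V_\nu\otimes B_j=\bigoplus_\mu(S^{\mu/\nu})_+\otimes V_\mu$. In these terms $\partial_{\nu,\nu'}$ is the identity on $V_\mu$, tensored with the map which takes the class of $v_\tau$ to the class of $v_{\tau'}$ in $(S^{\mu/\nu'})_+$. Here $\tau'$ first fills $\nu/\nu'$ and then continues as $\tau$. Now apply Proposition~\ref{prop:strips}.
\end{proof}

\begin{thm}\label{thm:existence}
Let $k$ be any field. For every degree sequence $\dd$ of codimension $s$, a positive multiple of $\pi(\dd)$ is the Betti diagram of a Cohen--Macaulay $R$-module of codimension $s$.
\end{thm}

\begin{proof}
Assume first that $k$ contains an element $q$ as above. If all the $d_i$ are integers, there is a Cohen--Macaulay $A$-module of codimension $s$ with a pure resolution of type $\dd$ by \cite[Theorem~0.1]{ES}, and we tensor it with $R$.

Let $s=n$ and $d_n=j-\frac12$. Put $\delta_i=d_i$ for $i<n$ and $\delta_i=j+i-n$ for $i\ge n$. The numbers $\lambda_i=j-n+i-\delta_i$, for $i\ge0$, decrease weakly and vanish for $i\ge n$. As in~\cite{EFW}, consider the partitions
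$$
\alpha(i)=(\lambda_0+1,\dots,\lambda_{i-1}+1,\lambda_{i+1},\lambda_{i+2},\dots),\qquad i\ge0 .
$$
The shape $\alpha(i)/\alpha(i-1)$ consists of $\delta_i-\delta_{i-1}$ boxes in row $i$. So we have maps $\partial_{\alpha(i),\alpha(i-1)}$ between the free modules $F_i=V_{\alpha(i)}\otimes B(-\delta_i)$.

Fix $\mu$, let $J$ be the set of those $i$ for which $\mu/\alpha(i)$ is a horizontal strip, and let $i\in J$. Thus $\mu_l\ge\alpha(i)_l\ge\mu_{l+1}$ for all $l$. If $\mu_{i+1}>\lambda_i$, then $i+1\in J$. If $\mu_{i+1}\le\lambda_i$ and $i>0$, then $i-1\in J$. No $l\ge i+2$ lies in $J$, since $\mu_{i+2}\le\lambda_{i+1}<\alpha(l)_{i+2}$. Hence $J$ is empty, or consists of two consecutive integers, or equals $\{0\}$. In the last case $\mu_l\le\lambda_{l-1}$ for all $l\ge1$, so that $|\mu|-|\alpha(0)|\le\lambda_0$.

By Proposition~\ref{prop:pieri}, $F$ is a resolution of a module which vanishes in degrees above $\delta_0+\lambda_0=j-n$. This module contains $V_{\alpha(0)}\ne0$. Therefore $\Phi(F)$ is a pure minimal resolution, with shifts $\delta_i$, of a non-zero $R$-module $P$ which vanishes in degrees above $j-n$. The coefficient of $t^{j+1}$ in $(1-t)^nH(P,t)$ is then zero. It equals $(-1)^nab_{n,j}$, so the diagram of $P$ is supported on the positions $(i,d_i)$. As $P$ has finite length, its diagram is a multiple of $\pi(\dd)$.

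For an arbitrary field $k$, take the module just constructed over $k(q)$. For a suitable $f\neq0$, the module and the first $n+2$ maps of its minimal resolution are defined over $R\otimes k[q]_f$, the sequence is exact there, and the module is flat over $k[q]_f$. Reducing modulo a maximal ideal of $k[q]_f$ gives a module over $R\otimes k'$, with $k'$ finite over $k$, which has the same $\beta_{i,j}$ for $i\le n+1$. By Proposition~\ref{prop:tail} it has the same Betti diagram. Viewing it as an $R$-module multiplies the diagram by $[k':k]$. It has codimension $s$, and it has either finite length or projective dimension $s$, so it is Cohen--Macaulay.
\end{proof}

In particular, the entries of $\pi(\dd)$ in the positions $(i,d_i)$ are positive, and $H(\pi(\dd),t)$ has non-negative coefficients. The next complexes will take the place of the supernatural vector bundles of~\cite{ES}.

\begin{prop}\label{prop:linear}
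Let $n\ge1$, and let $w$ and $r_1<\dots<r_{n-1}\le w+n-1$ be integers. Put $r_0=-\infty$ and $r_n=\infty$. There is a complex $L^0\to\dots\to L^{n-1}$ of free modules $L^p=R(w+p)^{c_p}$ such that
\begin{itemize}
\item[i)] $H^p(L)_{-x}=0$ unless $r_p<x<r_{p+1}$,
\item[ii)] $H^0(L)_{-x}\ne0$ for $x\ll0$, and
\item[iii)] $c_{n-1}=0$ if $r_{n-1}=w+n-1$.
\end{itemize}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:transfer} it is enough to find such a complex over $B$. Let $\lambda$ be the partition with parts $\lambda_i=w+i-r_i$ for $1\le i\le n-1$, and let $m=|\lambda|$. Let $X_p\subseteq S^\lambda$ be the subspace on which $T_{m-p+1},\dots,T_{m-1}$ act as $-1$, with $X_p=0$ for $p>m$. Thus
$$
X_p=\bigoplus_{|\nu|=m-p}S^\nu\otimes(S^{\lambda/\nu})^- .
$$
We put
$$
L^p=\Hom_{\mathcal H_{m-p}}(X_p,V^{\otimes(m-p)})\otimes B(w+p)=\bigoplus_\nu V_\nu\otimes B(w+p),
$$
where $\lambda/\nu$ runs through the vertical strips with $p$ boxes. This is zero when $\lambda$ has fewer than $p$ rows, which gives iii).

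The differential restricts a homomorphism to $X_{p+1}\subseteq X_p$ and multiplies the last tensor factor into $B$. On $X_{p+2}$, an $\mathcal H_{m-p}$-linear map takes values in the $(-1)$-eigenspace of $T_{m-p-1}$. This eigenspace is the image of $T_{m-p-1}-q$, so the square of the differential is zero. By the second part of Proposition~\ref{prop:strips}, the component of the differential from $\nu$ to $\nu'$ is a non-zero multiple of $\partial_{\nu,\nu'}$ if $\nu'\subset\nu$, and is zero otherwise.

By Proposition~\ref{prop:pieri}, $L_{-x}$ is a direct sum of complexes indexed by the partitions $\mu$ of $m+w-x$. The complex for $\mu$ has one copy of $V_\mu$ for each $\nu$ in the product of the sets
$$
I_i=\{\lambda_i-1,\lambda_i\}\cap[\mu_{i+1},\mu_i],\qquad i\ge1 .
$$
If some $I_i$ has two elements, this complex is the mapping cone of an isomorphism, and it is exact. So there is cohomology only if every $I_i$ has exactly one element. If $I_i=\{\lambda_i-1\}$ then $\mu_i=\lambda_i-1$, and if $I_i=\{\lambda_i\}$ then $\mu_{i+1}=\lambda_i$. Since $\lambda_i\ge\lambda_{i+1}$, an index of the second kind cannot be followed by one of the first kind. Hence, if the single term lies in $L^p$,
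$$
\mu=(\lambda_1-1,\dots,\lambda_p-1,\ w+p-x,\ \lambda_{p+1},\lambda_{p+2},\dots).
$$
This is a partition only if $r_p<x<r_{p+1}$, which proves i). For $p=0$ and $x\ll0$ it is a partition with at most $n$ rows, and it contributes $V_\mu\ne0$ to $H^0(L)_{-x}$.
\end{proof}

\section{The simplicial fan and its facets}
Fix integers $M\le N$. Let $C_i=\{M+i,\dots,N+i\}$ for $i<n$, and let
$$
C_n=\{M+n-\tfrac12,\ M+n,\ \dots,\ N+n-\tfrac12,\ N+n\}.
$$
The real vector space $B_{M,N}$ of arrays $(b_{i,x})$ with $x\in C_i$ contains all Betti diagrams which are supported in rows $M$ to $N$. We consider the degree sequences with $d_i\in C_i\cup\{\infty\}$, and we write $d_i^+$ for the successor of $d_i$ in $C_i\cup\{\infty\}$. It is convenient to adjoin a largest element $\underline\infty=(\infty,\dots,\infty)$, with $\pi(\underline\infty)=0$. The two propositions of this section are modelled on Sections~2 and~3 of~\cite{BS2}.

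\begin{prop}\label{prop:fan}
The non-zero pure diagrams in a maximal chain form a basis of $B_{M,N}$. An array can be written in at most one way as a positive linear combination of a chain of non-zero pure diagrams.
\end{prop}

\begin{proof}
If $\dd<\dd'$ and $i$ is the largest index with $d_i<d_i'$, then replacing $d_i$ by $d_i^+$ gives an element of our set which is at most $\dd'$. So each step of a maximal chain replaces a single $d_i$ by $d_i^+$, and the position $(i,d_i)$ is never used again. The chain starts with the least element of every $C_i$ and ends with $\underline\infty$, so every position is abandoned exactly once. The matrix of the pure diagrams is therefore square and triangular, with non-zero diagonal.

If $b$ is a positive combination of a chain, then the first non-zero entries in the columns of $b$ determine the least element $\dd$ of the chain. Its coefficient is the minimum of the quotients $b_{i,d_i}/\pi(\dd)_{i,d_i}$. We subtract this term and conclude by induction.
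\end{proof}

\begin{dfn}
Let $\dd$ have codimension $s$, and suppose that $d_{\ell+1}=d_\ell+1$ for some $\ell<s$. By Proposition~\ref{prop:zeros} there is a unique polynomial $g$ with leading term $(-x)^{s-1}$ such that $\hat g(d_i)=0$ for all $i\le s$ other than $\ell$ and $\ell+1$. We define
$$
f_{\dd,\ell}(b)=\sum_{i=0}^n\ \sum_{x\le d_i}(-1)^i\,\hat g(x)\,b_{i,x}.
$$
\end{dfn}

\begin{prop}\label{prop:facets}
Remove an element $\dd'\ne\underline\infty$ from a maximal chain. Then either the remaining elements lie in a second maximal chain, or one of the functionals $b_{i,x}$ and $f_{\dd,\ell}$ vanishes on their pure diagrams but not on $\pi(\dd')$.
\end{prop}

\begin{proof}
If $\dd'$ is the least element, or if the steps before and after $\dd'$ take place in the same column, then some position is used by $\dd'$ alone, and we take that coordinate.

Otherwise let $\dd<\dd'<\dd''$ be consecutive, with the first step in column $m$ and the second in column $\ell\ne m$. If the two steps can be made in the opposite order, there is a second maximal chain. If they cannot, then $m=\ell+1$ and $d_\ell^+\ge d_{\ell+1}$. We claim that $d_{\ell+1}=d_\ell+1$. When $d_\ell^+$ is finite we have $d_{\ell+1}\le d_\ell+1<d_{\ell+1}^+$, and the claim holds because $d_\ell+1\in C_{\ell+1}$. When $d_\ell^+=\infty$ we also have $d_{\ell+1}^+=\infty$, so $d_\ell=N+\ell$ and $d_{\ell+1}=N+\ell+1$.

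Thus $f_{\dd,\ell}$ is defined. If $\ee\le\dd$, all entries of $\pi(\ee)$ occur in the sum, which is then zero by~\eqref{eq:HK}. If $\ee\ge\dd''$, an entry occurs only when $e_i=d_i$, and then $i\ne\ell,\ell+1$ and $\hat g(d_i)=0$. For $\pi(\dd')$ only column $\ell$ contributes, and $\hat g(d_\ell)\ne0$ by Proposition~\ref{prop:zeros}.
\end{proof}

\section{The expansion of a Betti diagram along a chain}
We first show that the functionals $f_{\dd,\ell}$ are non-negative on all modules. We stop the resolution at the $n$th syzygy module $\Omega$, which need not be free. The twist of the linear complex is chosen so that the information about $\Omega$ in Proposition~\ref{prop:tail} is all that we need.

\begin{prop}\label{prop:positive}
If $b$ is the Betti diagram of an $R$-module $P$, then $f_{\dd,\ell}(b)\ge0$.
\end{prop}

\begin{proof}
Suppose that $\dd$ has codimension $s<n$. Append the degrees $u+1,\dots,u+n-s$ to $\dd$, for a large integer $u$, and let $g_u$ be the polynomial of the new sequence. On the integers we have $\hat g_u(x)=\hat g(x)\prod_{i=1}^{n-s}(u+i-x)$, so $u^{s-n}g_u$ tends to $g$. Hence $f_{\dd,\ell}(b)$ is the limit of $u^{s-n}$ times the values of the new functionals. We may therefore assume that $s=n$. We also replace $k$ by $k(q)$.

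Let $D=\lfloor d_n\rfloor$ and $w=D-n+2$. Let $r_1<\dots<r_{n-1}$ be the numbers $\lceil d_i\rceil$ with $i\ne\ell,\ell+1$, and let $L$ be the complex of Proposition~\ref{prop:linear}. Consider the polynomial
$$
g_L(x)=\sum_{p=0}^{n-1}(-1)^pc_p\binom{w+p-x+n-1}{n-1}.
$$
For an integer $x\le D+1$ we have $w+p-x\ge1-n$, so the binomial coefficient is the coefficient of $t^{w+p}$ in $t^x/(1-t)^n$. Consequently, for a module $X$ with $(1-t)^nH(X,t)=\sum_{x\le D}h_xt^{[x]}$,
\begin{equation}\label{eq:euler}
\sum_p(-1)^p\dim H^p(X\otimes L)_0=\sum_xh_x\,\hat g_L(x).
\end{equation}
Taking $X=R(-x)$ and using i) and ii), we see that $\hat g_L(d_i)=0$ for the integers $d_i$ with $i\ne\ell,\ell+1$, and that $\hat g_L(x)>0$ for integers $x\ll0$. If $d_n=D+\frac12$, then $\ell+1<n$ and $r_{n-1}=D+1$, and by iii) we get $\hat g_L(d_n)=g_L(D+1)=\pm c_{n-1}=0$. So $g_L$ is a positive multiple of $g$, and we may use it in place of $g$.

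Let $F$ be the complex $0\to F_n\to F_{n-1}\to\dots\to F_0$, where $F_n=\Omega$ and the other terms are those of the minimal resolution of $P$. The total complex $(F\otimes L)_0$ has $(F_i\otimes L^p)_0$ in homological degree $i-p$. It is quasi-isomorphic to $(P\otimes L)_0$, so it is exact in positive homological degrees.

Filter $F$ by the subcomplexes $F^{\le x}$ generated by the elements of degree at most $x$, for $x\in\Z$. By minimality, the quotients $F^x=F^{\le x}/F^{\le x-1}$ have zero differential. We get a spectral sequence of finite total dimension, starting with
$$
E_{m,x}=\bigoplus_{i-p=m}H^p(F_i^x\otimes L)_0 .
$$
All its differentials lower $m$ by one and lower $x$ strictly, and no term with $m>0$ survives. Call $(m,x)$ \emph{relevant} if
$$
m\ge2,\qquad\text{or}\quad m=1\text{ and }x\le d_\ell+1,\qquad\text{or}\quad m=0\text{ and }x\le d_\ell .
$$
At a relevant place with $m$ odd, $\dim E_{m,x}$ is the sum of the ranks of all differentials which start or end there. Each of these has its other end at a relevant place with $m$ even. It follows that
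\begin{equation}\label{eq:relevant}
\sum_{(m,x)\text{ relevant}}(-1)^m\dim E_{m,x}\ge0 .
\end{equation}
We finish by showing that this sum is $f_{\dd,\ell}(b)$.

Let $i<n$, so that $F_i^x=R(-x)^{b_{i,x}}$. If $x$ is one of the $r_j$, then $F_i^x$ contributes nothing to either expression. Otherwise there is cohomology only in degree $p=\#\{j\ge1:r_j<x\}$. The number $h=\#\{j:d_j<x\}$ equals $p$, $p+1$ or $p+2$, according as $x\le d_\ell$, $x=d_\ell+1$ or $x>d_\ell+1$. Thus $(i-p,x)$ is relevant if and only if $i\ge h$, that is, if and only if $x\le d_i$. In that case $x\le D$, and by~\eqref{eq:euler} the contribution is $(-1)^i\hat g_L(x)b_{i,x}$.

Now consider $F_n^x=\Omega^x$, which is generated in degree $x$. If $x>D$, then $(\Omega^x\otimes L^p)_0=0$ for $p\le n-2$, since $w+p\le D$. The place $(1,x)$ is not relevant, since $D\ge d_\ell+1$. So there is no contribution.

If $x\le D$, we claim that all the cohomology of $(\Omega^x\otimes L)_0$ lies in relevant places. Only $p=n-1$ is in question. If $\ell=n-1$, then $x\le D=d_\ell+1$, and $(1,x)$ is relevant. If $\ell<n-1$, then $x\le r_{n-1}$, so $H^{n-1}(L)_{-x}=0$. As $\Omega^x$ is a quotient of a sum of copies of $R(-x)$, and $L$ ends with $L^{n-1}$, we get $H^{n-1}(\Omega^x\otimes L)_0=0$. This proves the claim. By~\eqref{eq:euler} and Proposition~\ref{prop:tail}, the contribution of $\Omega^x$ is
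$$
(-1)^n\Bigl(\hat g_L(x-\tfrac12)\,b_{n,x-\frac12}+\hat g_L(x)\,b_{n,x}\Bigr).
$$
This accounts for all terms of $f_{\dd,\ell}(b)$, except for the position $(n,d_n)$ when $d_n=D+\frac12$. There $\hat g_L$ vanishes.
\end{proof}

\begin{thm}\label{thm:expansion}
Let $P$ be any finitely generated graded $R$-module, and let $s$ be its codimension. Then there are a unique finite chain $\dd^1<\dots<\dd^m$ of degree sequences and unique positive rational numbers $\kappa_i$ such that
$$
\beta(P)=\kappa_1\pi(\dd^1)+\dots+\kappa_m\pi(\dd^m).
$$
All the $\dd^i$ have codimension at least $s$, and $\dd^m$ has codimension $s$. The extremal rays of the cone of Betti diagrams over $R$ are exactly the rays spanned by the pure diagrams $\pi(\dd)$.
\end{thm}

\begin{proof}
Choose $M$ and $N$ so that the diagram $b$ of $P$ lies in $B_{M,N}$, and let $\Sigma$ be the union of the closed simplicial cones spanned by the maximal chains. The functionals $b_{i,x}$ and $f_{\dd,\ell}$ are non-negative on all Betti diagrams, by Propositions~\ref{prop:tail} and~\ref{prop:positive}. By Theorem~\ref{thm:existence} they are non-negative on $\Sigma$.

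Suppose that $b\notin\Sigma$. Choose $v$ in the interior of one of the cones, outside the finitely many proper subspaces which are spanned by $b$ and a face of codimension at least two. Let $u$ be the last point of $\Sigma$ on the segment from $v$ to $b$. It is not an interior point of $\Sigma$, and by the choice of $v$ it lies in the relative interior of a facet of one of the cones.

If this facet belonged to a second cone, the two cones would lie on opposite sides of it, by the uniqueness in Proposition~\ref{prop:fan}, and $u$ would be an interior point of $\Sigma$. So Proposition~\ref{prop:facets} gives one of our functionals, non-zero on $B_{M,N}$, which vanishes at $u$. It is positive at the interior point $v$, hence negative at $b$. This is a contradiction.

Thus the expansion exists, and by Proposition~\ref{prop:fan} it is unique and rational. It writes $H(P,t)$ as a positive combination of Hilbert series of modules, which gives the statement on codimensions. Finally, let $\pi(\dd)$ be a positive combination of Betti diagrams. Each of them is supported on the positions $(i,d_i)$ and has at least the codimension of $\dd$, so each is a multiple of $\pi(\dd)$.
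\end{proof}

\begin{rmk}
The proof of Proposition~\ref{prop:fan} shows that the expansion is found by the usual greedy algorithm, applied to the coordinates $b_{i,x}$. Only the columns $0,\dots,n+1$ of the Betti diagram are needed.
\end{rmk}

\begin{example}
Let $R=k[x,y,z,w]/(xw-yz)$ and $P=R/(x,y)$. The resolution is linear, and its Betti numbers expand as
$$
(1,2,2,2,2,\dots)=\tfrac14(1,4,7,8,8,\dots)+\tfrac14(1,2,1,0,0,\dots)+\tfrac12(1,1,0,0,0,\dots)
$$
along the chain $(0,1,2,\frac52)<(0,1,2)<(0,1)$. Three codimensions occur, although $P$ is Cohen--Macaulay.
\end{example}

To obtain bounds for Hilbert series we proceed as in~\cite{BS2}. From here to the end of the section we assume that $n\ge1$, and we compare power series coefficientwise.

\begin{prop}\label{prop:monotone}
If $\dd<\dd'$ and $d_0=d_0'=0$, then $H(\pi(\dd),t)\le H(\pi(\dd'),t)$. If moreover the codimensions agree, then $\pi(\dd')$ has strictly larger multiplicity than $\pi(\dd)$.
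\end{prop}

\begin{proof}
We may assume that $\dd'$ is obtained by replacing one $d_\ell$ by $d_\ell^+$, where $\ell\ge1$. Let $s$ be the codimension of $\dd$, and let $\Delta=(1-t)^n\bigl(H(\pi(\dd'),t)-H(\pi(\dd),t)\bigr)$. The terms from column zero cancel. So $\Delta$ is a linear combination of the $t^{[e_i]}$, where $\ee$ is the degree sequence
$$
\ee=\begin{cases}
(d_1,\dots,d_s),&\text{if } d_\ell^+=\infty,\\
(d_1,\dots,d_\ell,d_\ell^+,d_{\ell+1},\dots,d_s),&\text{if } d_\ell\in\Z\text{ and }d_\ell^+<\infty,\\
(d_1,\dots,d_{n-1},j,j+\frac12),&\text{if } \ell=n\text{ and }d_n=j-\frac12 .
\end{cases}
$$
In the last case we have used that $t^{[j-\frac12]}=t^{[j]}-at^{[j+\frac12]}$. In all cases $\ee$ has the same codimension $s'$ as $\dd'$, and $(1-t)^{s'}$ divides $\Delta$. Hence $\Delta=c\,(1-t)^nH(\pi(\ee),t)$ for some $c$.

Let $i$ be $s-1$, $\ell$ and $n$ in the three cases. Only one of the two diagrams contributes to the coefficient of $t^{[e_i]}$ in $\Delta$, and this coefficient has sign $(-1)^i$. So $c>0$, and both claims follow from Theorem~\ref{thm:existence}.
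\end{proof}

\begin{thm}\label{thm:mult}
Let $P$ be an $R$-module of codimension $s$ generated in degree zero. Let $m_i$ be the least $x$ with $b_{i,x}\ne0$, or $\infty$ if there is none, and let $M_i$ be the largest $j$ with $\beta_{i,j}\ne0$. Then
$$
\beta_0(P)\,H(\pi(\underline m),t)\le H(P,t)\le\beta_0(P)\,H(\pi(0,M_1,\dots,M_s),t).
$$
In particular,
$$
e(P)\le e(R)\,\beta_0(P)\,\frac{M_1M_2\cdots M_s}{s!},
$$
with equality if and only if $P$ has a pure resolution of length $s$.
\end{thm}

\begin{proof}
In the expansion of Theorem~\ref{thm:expansion}, all degree sequences start with $0$, and the coefficients add up to $\beta_0(P)$. The least sequence is $\underline m$. The largest has codimension $s$, and rounding its entries up gives $(0,M_1,\dots,M_s)$. The bounds for $H(P,t)$ now follow from Proposition~\ref{prop:monotone}.

The series $H(\pi(0,M_1,\dots,M_s),t)$ is $1+at$ times the corresponding series over a polynomial ring. By~\cite{HM} its multiplicity is $e(R)M_1\cdots M_s/s!$. Sequences of codimension greater than $s$ do not contribute to $e(P)$. So, by the strict inequality in Proposition~\ref{prop:monotone}, equality holds exactly when $(0,M_1,\dots,M_s)$ is the only sequence in the expansion.
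\end{proof}

\begin{rmk}
Both bounds for the Hilbert series are attained, by Theorem~\ref{thm:existence}. For perfect modules the bound for $e(P)$ is contained in~\cite{IMW}, together with the analogous lower bound in terms of the minimal shifts. That lower bound fails for modules of infinite projective dimension, as $P=k$ shows. The first inequality of Theorem~\ref{thm:mult} replaces it.
\end{rmk}

\section{Characterization of the rings}\label{sec:converse}
In~\cite{BS2} and in Theorem~\ref{thm:expansion}, the Betti diagrams in a bounded range of rows are generated by finitely many pure ones. We now determine all rings for which this is true.

\begin{thm}\label{thm:converse}
For an arbitrary standard graded $k$-algebra $R$, the following are equivalent.
\begin{itemize}
\item[i)] There is a set of Betti diagrams of modules with pure resolutions, only finitely many of which are supported in any given finite range of rows, such that every Betti diagram over $R$ is a finite positive linear combination of members of the set.
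\item[ii)] $R$ is Cohen--Macaulay of minimal multiplicity, possibly a polynomial ring, or $R\cong k[x]/(x^m)$.
\end{itemize}
\end{thm}

\begin{proof}
Every module over $k[x]/(x^m)$ is a sum of shifts of the modules $k[x]/(x^i)$, and these have pure resolutions. Together with Theorems~\ref{thm:existence} and~\ref{thm:expansion}, and~\cite{BS2} for polynomial rings, this shows that ii) implies i).

Assume i). We may suppose that $R$ has embedding dimension at least two and is not a polynomial ring. Condition i) is preserved by finite extensions of $k$, since restriction of scalars multiplies Betti diagrams by a constant. So we may also suppose that there is a regular sequence of $\delta=\operatorname{depth}R$ linear forms. Let $\bar R$ be the quotient by this sequence.

A Betti diagram determines the Hilbert series linearly. Hence the modules in an expansion of $\beta(k)$ are sums of copies of $k$, and $k$ has a pure resolution. In embedding dimension at least two, this implies that $R$ is Koszul \cite[Theorem~3.2]{AJK}. Let $F$ be the minimal resolution of $k$ and let $Q(t)=\sum_i\beta_i(k)t^i$, so that $H(R,t)Q(-t)=1$. By the \emph{series of row $r$} of a diagram we mean $\sum_i\beta_{i,i+r}t^i$. If $P$ is generated in degree zero, then the diagram of $P/P_{>r}$ lies in rows $0,\dots,r$, because $R$ is Koszul. By the long exact sequence of $\Tor$, it agrees with the diagram of $P$ in the rows below $r$.

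We first show that the socle of $\bar R$ lies in degree one. Suppose that it is non-zero in some degree $r\ge2$, which means that $\Ext^\delta_R(k,R)_{r-\delta}\ne0$. Write $F^*=\Hom_R(F,R)$. A theorem of A.~Martsinkovsky~\cite{Mar}, see also~\cite{AV}, says that over a non-regular ring, $\Ext_R(k,k)$ injects into stable cohomology. Equivalently, the map
\begin{equation}\label{eq:mart}
F^*\otimes F\longrightarrow F^*\otimes k
\end{equation}
is zero on cohomology.

For $m>\delta$, let $G$ be the quotient complex $F_0^*\to\dots\to F_m^*$ of $F^*$. The module $P_m=H^m(G)(-m)$ is generated in degree zero. The truncation $Z=\tau_{<m}F^*$ is a subcomplex of both $F^*$ and $G$, and $G/Z$ is quasi-isomorphic to $H^m(G)[-m]$. Since $F^*$ is quasi-isomorphic to the complex of vector spaces $\Hom_R(k,I)$, for an injective resolution $I$ of $R$, we have
$$
Z\simeq\bigoplus_{i<m}\Ext^i_R(k,R)[-i].
$$
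The map $Z\otimes F\to G\otimes F\simeq G\otimes k$ factors through~\eqref{eq:mart}, so it is zero on cohomology. Therefore the Betti diagram of $P_m$ is the sum of a part coming from $G$, which lies in row zero, and of shifted copies of $\beta(k)$. A basis element of $\Ext^i_R(k,R)$ of degree $j$, where $i<m$, gives a copy which starts in column $m-i+1$ and degree $j+m$. In particular, the series of row $r-1$ is
$$
Q(t)\sum_{\delta\le i<m}\dim\Ext^i_R(k,R)_{r-i}\;t^{m-i+1}.
$$
The polynomial factor has degree $m-\delta+1$, so these series are linearly independent as $m$ varies. The modules $P_m/(P_m)_{>r}$ thus have infinitely many linearly independent diagrams in rows $0,\dots,r$. This contradicts i). Since $\bar R\ne k$, the socle lies in degree one.

It remains to show that $\delta=\dim R$, for then $\bar R$ is Artinian with $\bar R_2=0$. Let $\sigma\ne0$ be a socle element of $\bar R$. Suppose that a module $P'$ has a pure resolution $F'$ in which $F_i'\ne0$ is generated in degree $i$, for some $i>\delta$. Then $\sigma(F_i'\otimes\bar R)$ consists of cycles of degree $i+1$. They are boundaries, since $\Tor_i^R(P',\bar R)=0$. So $F_{i+1}'$ is non-zero and generated in degree $i+1$. Hence, if $P'$ is generated in degree zero and its resolution is pure but not linear, then row zero of its diagram ends in column $\delta$ at the latest.

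Now let $P=\bar R/(k\sigma+\bar R_{\ge2})$. Its row zero is that of $\bar R/k\sigma$. By the exact sequence $0\to k(-1)\to\bar R\to\bar R/k\sigma\to0$, the series of this row is $(1+t)^\delta+tQ(t)$. Expand $\beta(P)$ according to i). All modules in the expansion have finite length and are generated in degree zero. By the previous paragraph, the terms with linear resolutions have total series $tQ(t)+f(t)$, where $f$ is a polynomial of degree at most $\delta$. Their total Hilbert series is
$$
H(R,t)\bigl(-tQ(-t)+f(-t)\bigr)=-t+f(-t)H(R,t).
$$
This must be a polynomial with non-negative coefficients. Hence $f\ne0$, and $(1-t)^{\dim R}$ divides $f(-t)$. We conclude that $\dim R\le\delta$.
\end{proof}

\begin{rmk}
The finiteness condition in i) cannot be omitted. Over a short Gorenstein ring such as $k[x,y]/(x^2,y^2)$, every Betti diagram is a positive combination of pure ones~\cite{Gi}. We do not classify the rings with this weaker property, for which we refer to the questions in~\cite{AJK}.
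\end{rmk}

\end{document}
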